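# A Sharp Landau Law for the Heat Flux in the Rayleigh–Bénard System with Rigid Plates

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the largest heat flux that a solution of the three-dimensional Boussinesq equations can carry between no-slip plates near the onset of convection. At leading order it is the derivative of the critical rate entropy of an explicit Landau polynomial. The result holds for every Prandtl number and covers all Leray solutions, steady or not. It is uniform in the size and shape of the periodic cell. The maximum is attained to leading order by steady rolls, and every flow that attains the maximum over all cells to leading order is locally a pattern of straight rolls. The resulting bound has a strictly smaller initial slope than the Howard–Busse bound, by a factor that diverges at small Prandtl number.

## 1 Introduction

A fluid layer heated from below starts to convect when the Rayleigh number $Ra$ exceeds a critical value $Ra_c$. Grmela [1] proposed to treat this transition by a Landau theory in rate thermodynamics, along the route

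$$\text{Landau polynomial}\ \longrightarrow\ \text{critical rate entropy}\ \longrightarrow\ \text{heat flux}.$$

The polynomial is postulated in [1] and its coefficients are specified qualitatively. The outcome is an excess heat flux proportional to $\varepsilon=Ra/Ra_c-1$, with an undetermined constant.

Two kinds of quantitative results are available in hydrodynamics. The first concerns particular solutions. Malkus and Veronis [2] and Schlüter, Lortz and Busse [3] computed small steady patterns by perturbation theory, and Busse [4] found an extremum principle for their amplitudes. For rolls between rigid plates, [3] gives the Nusselt number

$$Nu-1\simeq\frac{\varepsilon}{\gamma},\qquad \gamma\approx0.69942-\frac{0.00472}{P}+\frac{0.00832}{P^2},\tag{1}$$

where $P$ is the Prandtl number. Bifurcation theory makes such expansions rigorous [5, 6] and describes the attractor of a fixed cell [7]. Its range of validity shrinks as the cell grows.

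The second kind concerns all solutions in all cells. It consists of the upper bounds of Howard [8] and Busse [9] and their dual form, the background method [10]. These bounds do not depend on $P$, and between rigid plates their initial slope exceeds that of (1). Ding and Kerswell [11] gave evidence that more general background fields do not lower such bounds. Recent progress, for example [12], concerns large $Ra$. Wen, Goluskin and Doering [13] conjectured that steady flows maximize $Nu$ among all solutions. This has been verified in some parameter ranges of a truncated model [14]. We know of no earlier result of this kind for the full equations with rigid plates.

In this paper we close the gap between the two kinds of results at onset. Let $N_\Lambda$ be the supremum of $Nu$ over all solutions with horizontal period lattice $\Lambda$, and let $\varepsilon_\Lambda\ge0$ be the threshold of that cell. We prove that

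$$N_\Lambda=1+\frac{(\varepsilon-\varepsilon_\Lambda)_+}{\gamma}+O(\varepsilon^{11/10})\quad\text{uniformly in }\Lambda .\tag{2}$$

The complete statement is the Theorem in Section 2.6. The numerical values in (1) are not used in its proof.

Two observations explain the form of the result and its difficulty. First, a linear law cannot hold for each solution, since the conduction state and rolls of non-optimal wavelength exist at the same $Ra$. The quantity that obeys Landau's law is the maximal flux.

Second, Howard's argument sees only the horizontal mean of the nonlinearity. Between stress-free plates a critical roll generates no second harmonic, and the mean gives the correct slope. Between rigid plates a second harmonic is generated. We must show that no other pattern, however disordered or intermittent, can avoid the dissipation that this harmonic costs.

## 2 Dynamic critical phenomena between rigid plates

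Sections 2.1 and 2.2 introduce the order parameter and the dissipation $G(s)$ caused by each of its quadratic harmonics. Sections 2.3 and 2.4 show that no combination of critical waves dissipates less than a roll. Section 2.5 transfers this statement to solutions, and Section 2.6 derives the Landau law.

Throughout, $P\in(0,\infty]$ is fixed and $\varepsilon>0$ is small. Constants $c,C>0$ may depend on $P$. They never depend on $\varepsilon$, on $\Lambda$ or on the solution.

### 2.1 Hydrodynamic theory of the Rayleigh–Bénard system

The fluid occupies $(\mathbb R^2/\Lambda)\times(-\frac12,\frac12)$, with coordinates $(x,z)$. Put $R=\sqrt{Ra}$ and write the temperature as $\frac12-z+\theta/R$. The state $U=(u,\theta)$, with $u=(u_\perp,w)$, vanishes on the plates and obeys

$$P^{-1}(\partial_tu+u\cdot\nabla u)+\nabla\varpi=\Delta u+R\theta e_z,\qquad \nabla\cdot u=0,\qquad \partial_t\theta+u\cdot\nabla\theta=\Delta\theta+Rw.\tag{3}$$

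Let $M=\mathrm{diag}(P^{-1},P^{-1},P^{-1},1)$. A *solution* means a global Leray weak solution, $U\in L^\infty_tL^2\cap L^2_{t,\rm loc}H^1_0$, that satisfies the energy inequality and has $|\theta|\le2R$ for large times. The last property is what the maximum principle provides. Since only long-time averages matter, we assume it for all times.

The Nusselt number is $1+R^{-1}$ times the upper limit of the space-time averages of $w\theta$ over $(0,T)$. Choose $T_n\to\infty$ realizing this upper limit. Let $\langle\cdot\rangle$ be a fixed generalized limit of the space-time averages over $(0,T_n)$, and let $\|\cdot\|_p$ be the associated norms. Hölder's inequality holds for them, and time derivatives of bounded quantities average to zero. Define

$$J=\langle w\theta\rangle=R\,(Nu-1),\qquad \mathcal D(U)=\langle|\nabla U|^2\rangle,\qquad a_R(U)=\mathcal D(U)-2R\langle w\theta\rangle .$$

The same letters denote the associated symmetric bilinear forms. The energy inequality gives

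$$a_R(U)\le0.\tag{4}$$

Let $R(\kappa)$ be the largest $R$ for which $a_R\ge0$ on fields with horizontal wavenumber $\kappa$. The energy and linear thresholds coincide [15], so $R(\kappa)$ is the neutral curve. We use the following classical results of the linear theory [5, 16, 17].

* $R(\kappa)$ tends to infinity as $\kappa\to0$ and as $\kappa\to\infty$. It attains its minimum $R_c$ at a single point $k$, and $R''(k)>0$.
* For each wave vector the neutral mode is simple. At $\kappa=k$ its vertical velocity $W(z)$ and temperature $\Theta(z)$ are even and positive.
* $R_c^2=1707.76\ldots$ and $k\approx3.12$. We need only $1707.7\le R_c^2\le1707.8$ and $9.6\le k^2\le9.8$.

We normalize $\int W\Theta\,dz=1$ and write $a=a_{R_c}$, so that $a\ge0$. The threshold $R_\Lambda$ of the cell is the minimum of $R(|q|)$ over the nonzero wave vectors $q$ that the cell admits, and $\varepsilon_\Lambda=R_\Lambda^2/R_c^2-1$.

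Call a field *even* if $w,\theta$ are even in $z$ and $u_\perp$ is odd. Call it *odd* if the parities are reversed. Every field splits as $U=U^e+U^o$, and the two parts are orthogonal for all the forms above.

For a wave vector $q$ put $s=|q|^2/k^2$. Fix a smooth function $0\le\psi(s)\le1$ that equals $1$ for $s\le9$ and $0$ for $s\ge16$. Let $\Pi$ be the Fourier multiplier $\psi(s)$. The order parameter is the field

$$f(x,t)=\frac{\Pi\int\theta\,\Theta\,dz}{\int\Theta^2dz}.$$

With it we define

$$U_0=(u_0,\theta_0)=\big(k^{-2}W'\nabla_\perp f,\ Wf,\ \Theta f\big),\qquad V=U-U_0,\qquad r=(\Delta_\perp+k^2)f .$$

The field $U_0$ is even. The field $f$ is bounded because $\theta$ is. Since $f$ and $r$ have spectrum in $|q|\le4k$, the $L^p$ norms of their derivatives are bounded by their own $L^p$ norms, uniformly in $\Lambda$.

**Lemma 1.** $\|V\|_2^2+\|r\|_2^2\le C\,a(U)$.

*Proof.* We argue for each Fourier coefficient $\hat U(q,\cdot)$. When $|q|$ stays away from $k$, we have $a\ge(1-R_c/R(|q|))\mathcal D\ge c\mathcal D$. At $q=0$ we have $\hat w=0$ and $a=\mathcal D$. In both cases $\hat V$ and $\hat r$ are bounded by $C\|\hat U\|_{L^2(dz)}$.

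For $|q|$ near $k$, write $\hat U=\alpha Z_q+\hat U'$. Here $Z_q$ is the neutral mode and $\hat U'$ is $\mathcal D$-orthogonal to it, hence also $a$-orthogonal. The neutral eigenvalue is simple and isolated, and $R''(k)>0$. Therefore

$$a(\hat U)\ge c\,(|q|-k)^2|\alpha|^2+c\,\|\hat U'\|^2_{L^2(dz)} .$$

Since $Z_q=(ik^{-2}qW',W,\Theta)+O(|q|-k)$, the squares of $\hat f-\alpha$, $\hat V$ and $\hat r$ are bounded by a constant times the right-hand side. ∎

### 2.2 Rayleighian of the second-order response

The advection of $U_0$ by itself drives an odd field. The temperature and vertical velocity components of $u_0\cdot\nabla U_0$ are

$$k^{-2}W'\Theta|\nabla_\perp f|^2+W\Theta'f^2,\qquad WW'\big(k^{-2}|\nabla_\perp f|^2+f^2\big).$$

The horizontal component is $\nabla_\perp\big[\tfrac12k^{-4}W'^2|\nabla_\perp f|^2+\tfrac12k^{-2}WW''f^2\big]$. Moreover

$$|\nabla_\perp f|^2=(k^2+\tfrac12\Delta_\perp)f^2-fr.\tag{5}$$

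Suppose that $r=0$, and subtract a full gradient to remove the horizontal component. The remaining vertical and thermal components have Fourier coefficients $F_s(z)\widehat{f^2}(q)$ and $H_s(z)\widehat{f^2}(q)$, where

$$F_s=\Big(2-\frac s2\Big)WW'-\frac1{2k^2}\Big[\Big(1-\frac s2\Big)W'^2+WW''\Big]',\qquad H_s=\Big(1-\frac s2\Big)W'\Theta+W\Theta'.\tag{6}$$

Both are odd in $z$ and affine in $s$.

Put $Q=sk^2$. Consider odd functions $v,\tau$ with $v=v'=\tau=0$ on the plates, and define

$$a_s^0=\int Q^{-1}(v''-Qv)^2+\tau'^2+Q\tau^2,\qquad a_s=a_s^0-2R_c\int v\tau,\qquad \ell_s=\int P^{-1}F_sv+H_s\tau .$$

The form $a_s$ is $a$ restricted to odd poloidal fields with vertical velocity $v$ and temperature $\tau$. Odd functions that vanish on the plates satisfy Poincaré's inequality with constant $4\pi^2$. Hence

$$2R_c\Big|\int v\tau\Big|\le\rho(Q)\,a_s^0,\qquad \rho(Q)^2=\frac{R_c^2\,Q}{(4\pi^2+Q)^3}\le\frac{R_c^2}{108\pi^4}<1.\tag{7}$$

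The expression $a_s-2\ell_s$ is thus a coercive Rayleighian. We set

$$G(s)=\max\,(2\ell_s-a_s)=\max\,\ell_s^2/a_s .$$

The maximizer of $2\ell_s-a_s$ is $(Q\varphi_s,\tau_s)$, where $\varphi_s$ and $\tau_s$ are odd, obey the same boundary conditions, and solve

$$(\partial_z^2-Q)^2\varphi_s-R_c\tau_s=P^{-1}F_s,\qquad -(\partial_z^2-Q)\tau_s-R_cQ\varphi_s=H_s .\tag{8}$$

This system is uniquely solvable also at $Q=0$, where it is triangular. So its solution and $G$ are smooth on $s\ge0$. At $s=0$ we find $\tau_0'=1-W\Theta$ and $G(0)=\int(1-W\Theta)^2>0$. The Landau coefficient is

$$\gamma=G(0)+\tfrac12G(4).\tag{9}$$

For a real function $\sigma(x,t)$, let $\Phi[\sigma]$ be the odd field with Fourier coefficients

$$\psi(s)\,\hat\sigma(q)\,\big(iq\varphi_s',\ Q\varphi_s,\ \tau_s\big).$$

Its velocity is divergence free, and it vanishes on the plates. Let $\mathcal G$ be the multiplier $\psi(s)G(s)$. These symbols are smooth and compactly supported in $q$. Therefore, for $1\le p\le\infty$,

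$$\|\Phi[\sigma]\|_p+\|\nabla\Phi[\sigma]\|_p\le C\|\sigma\|_p,\qquad a(\Phi[\sigma])\le\langle\sigma\,\mathcal G\sigma\rangle\le C\|\sigma\|_2^2 .\tag{10}$$

### 2.3 The angular inequality

Two critical waves meeting at an angle generate harmonics at $s$ and at $4-s$. The next lemma compares their cost with the cost of the second harmonic of a single roll. The corresponding couplings were evaluated numerically in [3]. We give a proof for all angles and all $P$.

**Lemma 2.** $G(4)\ge c(1+P^{-2})$ with $c$ independent of $P$, and

$$G(s)+G(4-s)\ge0.53\,G(4)\qquad(0\le s\le4).$$

*Proof.* **Reduction to two harmonics.** For fixed $v,\tau$,

$$\frac{d}{dQ}(Qa_s)\ge\int 2v'^2+\tau'^2-2R_cv\tau\ge\int8\pi^2v^2+4\pi^2\tau^2-2R_cv\tau\ge0,$$

because $R_c^2<32\pi^4$. So $sa_s\le4a_4$ for $s\le4$. It follows that $G(s)\ge\frac s4\|\ell_s\|_*^2$, where $\|\cdot\|_*$ is the Hilbert norm dual to $a_4$.

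Write $s=2+2t$, so that $\ell_s=\ell_2+t(\ell_4-\ell_2)$. Expanding the squares gives

$$G(s)+G(4-s)\ge\tfrac{1+t}2\|\ell_{2+2t}\|_*^2+\tfrac{1-t}2\|\ell_{2-2t}\|_*^2=(1-t^2)\|\ell_2\|_*^2+t^2G(4).$$

It remains to show that $\|\ell_2\|_*^2\ge0.53\|\ell_4\|_*^2$.

Since $4k^2\ge38.4$, formula (7) gives $\rho(4k^2)^2\le1707.8/12300<(3/8)^2$. Hence $\frac58a_4^0\le a_4\le\frac{11}8a_4^0$. As $\frac5{11}(1.08)^2>0.53$, it suffices to show that $\ell_2$ exceeds $\ell_4$ by a factor $1.08$ in the norm dual to $a_4^0$.

The square of this norm is a thermal part plus $P^{-2}$ times an inertial part. We prove the factor $1.08$ for each part. These two ratios are unchanged when $W$ and $\Theta$ are rescaled separately.

**Enclosure of the critical mode.** For the rest of the proof we use the variable $\xi=2z\in(0,1)$. Primes denote $\xi$-derivatives and $\|\cdot\|$ is the $L^2(0,1)$ norm. Put $y=k^2/4\in[2.4,2.45]$ and $p=1-\xi^2$. All polynomial integrals below follow from

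$$\nu_n=\int_0^1p^n=\frac{2n}{2n+1}\nu_{n-1},\qquad\nu_0=1,\qquad \mu_n=\int_0^1\xi^2p^n=\frac{\nu_n}{2n+3}.$$

On even functions with the boundary conditions of $W$ and $\Theta$, define

$$X(v)=\|v''\|^2+2y\|v'\|^2+y^2\|v\|^2,\qquad Y(\tau)=\|\tau'\|^2+y\|\tau\|^2 .$$

Then $R_c^2$ is the minimum of $16XY/\big(y(\int v\tau)^2\big)$. Equivalently, $(W,\Theta)$ is the first singular pair of the form $\int v\tau$ in these norms, with singular value $\beta_1^2=16/(yR_c^2)>1/262$.

Removing the first term of the expansion in $\cos((n-\frac12)\pi\xi)$ changes the form by rank one. So the second singular value obeys $\beta_2^2\le(9\pi^2/4+y)^{-3}<1/14800$, and $\beta_2/\beta_1<0.14$.

Take the trial functions $W_0=p^2$ and $\Theta_0=4p+p^2+p^3$. Then

$$X(W_0)=\frac{64}5+\frac{256}{105}y+\frac{128}{315}y^2,\qquad Y(\Theta_0)=\frac{48704}{1155}+\frac{762496}{45045}y,\qquad\int W_0\Theta_0=\frac{3008}{1155}.$$

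Their quotient $16XY/(y(\int W_0\Theta_0)^2)$ is convex in $y$ and is below $1708.4$ at both ends of $[2.4,2.45]$.

Let $\alpha_1,\alpha_2$ be the angles between the trial functions and the lines spanned by $W$ and $\Theta$. The singular value decomposition gives

$$\sqrt{\frac{1707.7}{1708.4}}\le\cos\alpha_1\cos\alpha_2+0.14\sin\alpha_1\sin\alpha_2\le1-0.43(\sin^2\alpha_1+\sin^2\alpha_2).$$

Therefore $\sin\alpha_i\le0.022$.

Rescale $W$ and $\Theta$ to be the orthogonal projections of $W_0$ and $\Theta_0$, and write $W=W_0+e$ and $\Theta=\Theta_0+d$. Since $X(W_0)\le4.61^2$ and $Y(\Theta_0)\le9.15^2$, we have $X(e)\le0.102^2$ and $Y(d)\le0.202^2$. Now use $e'(0)=e'(1)=e(1)=d(1)=0$, which gives $\|e''\|\ge\pi\|e'\|$ and $\|d'\|\ge\frac\pi2\|d\|$. We obtain

$$\|e''\|,\ \|e'\|_\infty\le0.102,\qquad\|e'\|,\ \|e\|_\infty\le0.027,\qquad\|d'\|,\ \|d\|_\infty\le0.202,\qquad\|d\|\le0.092 .$$

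The trial functions satisfy $\|W_0\|_\infty=1$, $\|W_0'\|_\infty\le1.54$, $\|W_0''\|\le3.578$, $\|\Theta_0\|_\infty=6$ and $\|\Theta_0'\|\le6.494$. Consequently

$$\begin{aligned}
\|W\Theta'-W_0\Theta_0'\|&\le0.202+0.027\cdot6.70\le0.39,\\
\|W'\Theta-W_0'\Theta_0\|&\le1.54\cdot0.092+0.027\cdot6.202\le0.31,\\
\|WW''-W_0W_0''\|&\le0.102+0.027\cdot3.68\le0.202,\\
\|W'^2-W_0'^2\|&\le0.027\cdot3.182\le0.086,\\
y\|W^2-W_0^2\|&\le2.45\cdot0.027\cdot2.027\le0.135 .
\end{aligned}$$

**Thermal part.** Up to a constant factor, the norm is

$$\mathcal N_T(H)=\sup\frac{\int H\tau}{(\|\tau'\|^2+4y\|\tau\|^2)^{1/2}},\qquad\tau(0)=\tau(1)=0 .$$

We compare $H_2=W\Theta'$ with $H_4=W\Theta'-W'\Theta$. For the trial functions they equal $-2\xi p^2(4+2p+3p^2)$ and $2\xi p^2(4-p^2)$.

The second has squared norm $4(16\mu_4-8\mu_6+\mu_8)\in[1.69,1.70]$. Thus $H_4\ne0$, and

$$\mathcal N_T(H_4)\le\frac{1.304+0.70}{\sqrt{\pi^2+9.6}}<0.455 .$$

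For $H_2$ we test with $\tau=-\xi p$, which has $\|\tau\|^2=8/105$ and $\|\tau'\|^2=4/5$. The trial integral is $2(4\mu_3+2\mu_4+3\mu_5)\ge0.7246$. Hence

$$\mathcal N_T(H_2)\ge\frac{0.7246-0.39\cdot0.2761}{1.2437}>0.496>1.08\cdot0.455 .$$

**Inertial part.** By (6), $F_2$ and $F_4$ are the same constant multiple of the derivatives of

$$B_2=WW''-yW^2,\qquad B_4=WW''-W'^2 .$$

Up to a constant factor, the norm is

$$\mathcal N_I(B)=\sup\frac{\int Bv'}{(\|v''\|^2+8y\|v'\|^2+16y^2\|v\|^2)^{1/2}},\qquad v(0)=v(1)=v'(1)=0 .$$

The squared denominator is at least $16y\|v'\|^2$, and $v'$ has mean zero. The trial value of $B_4$ is $4p^3-8p^2$. Its variance is $64\mu_4+16\nu_6-(256/105)^2\in[1.875,1.876]$. Thus $B_4$ is not constant, and

$$\mathcal N_I(B_4)\le\frac{1.370+0.288}{\sqrt{38.4}}<0.268 .$$

The trial value of $B_2$ is $8p^2-12p^3-yp^4$. We test with $v=-\xi p^2$, which has $\|v\|^2=128/3465$, $\|v'\|^2=128/315$ and $\|v''\|^2=64/7$. The trial integral is $72\mu_4+8y\mu_5-32\mu_3\ge1.5799$. Hence

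$$\mathcal N_I(B_2)\ge\frac{1.5799-0.337\cdot0.6375}{4.545}>0.300>1.08\cdot0.268 .$$

This proves the angular inequality. The lower bound on $G(4)$ follows because $F_4$ and $H_4$ are both nonzero. ∎

### 2.4 The Landau coefficient of an arbitrary pattern

We next subtract from $G$ a polynomial that contributes nothing on superpositions of critical waves. The device is analogous to the null constraints that crossing symmetry imposes on scattering amplitudes [18].

**Lemma 3.** There is a polynomial $h$ such that

$$h(s)+h(4-s)=\tfrac12G(4),\qquad h(4)=G(4),\qquad\psi(s)G(s)-h(s)\ge c(4-s)^2\quad(s\ge0).$$

In particular $G(0)-h(0)=\gamma$, and $2\psi G-h\ge c$ on $[0,\infty)$.

*Proof.* By Lemma 2, the function $\Gamma(s)=G(s)+G(4-s)-\frac12G(4)$ is positive on $[0,4]$. Put

$$h_*(s)=G(s)-\cos^2(\pi s/8)\,\Gamma(s).$$

This function satisfies the two equalities, and $G-h_*\ge3c(4-s)^2$ on $[0,4]$.

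The function $h_*-\frac14G(4)$ is odd about $s=2$. Approximate it in $C^2[0,4]$ by polynomials of the same parity. Add small multiples of $s-2$ and $(s-2)^3$ to match its value and derivative at $s=4$. This yields a polynomial $h_1$ that satisfies the two equalities and $G-h_1\ge2c(4-s)^2$ on $[0,4]$.

The difference $G-h_1$ has a double zero at $4$ and is smooth. So $G-h_1\ge c(4-s)^2$ on $[4,4+2\eta]$ for some $0<\eta<1$. Now take

$$h=h_1-s^2(4-s)^2\Big(\frac{s-2}{2+\eta}\Big)^{j}$$

with $j$ odd and large. The equalities are preserved. On $[0,4]$ the subtracted term is at most $c(4-s)^2$ in modulus. On $[4,4+2\eta]$ it is nonnegative. For $s\ge4+2\eta$ it exceeds $h_1+c(4-s)^2$. This proves the inequality.

Finally, $h(0)=-\frac12G(4)$, and $\psi G+c(4-s)^2$ has a positive minimum because $G(4)>0$. ∎

Let $\mathcal H=h(-\Delta_\perp/k^2)$.

**Lemma 4.** For every smooth periodic function $g$,

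$$|\langle g^2\,\mathcal Hg^2\rangle|\le C\sum_{\alpha,\beta}\big\langle|\partial^\alpha(\Delta_\perp+k^2)g|\,|\partial^\beta g|^3\big\rangle ,$$

where the sum runs over a fixed finite set of horizontal derivatives.

*Proof.* By symmetry, the horizontal average of $g^2\mathcal Hg^2$ equals

$$\frac13\sum_{q_1+\dots+q_4=0}\big[h(s_1)+h(s_2)+h(s_3)\big]\prod_i\hat g(q_i),\qquad s_j=\frac{|q_1+q_{j+1}|^2}{k^2}.$$

We compute modulo the ideal generated by the four polynomials $|q_i|^2-k^2$. On $\sum q_i=0$ we have

$$k^2(s_1+s_2+s_3)=\sum_i|q_i|^2,\qquad 2(q_1+q_2)\cdot(q_1+q_3)=|q_1|^2+|q_4|^2-|q_2|^2-|q_3|^2,$$

and similarly for the other two scalar products. Thus $s_1+s_2+s_3\equiv4$, and the three vectors $q_1+q_{j+1}$ are pairwise orthogonal modulo the ideal. Their Gram determinant vanishes because they lie in a plane. Hence $s_1s_2s_3\equiv0$.

By Lemma 3, $h(0)+h(s)+h(4-s)=0$. So the polynomial $h(s_1)+h(s_2)+h(4-s_1-s_2)$ is divisible by $s_1s_2(4-s_1-s_2)$. The symbol therefore belongs to the ideal.

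In physical space the average is then a finite combination of averages of $\partial^\alpha(\Delta_\perp+k^2)g$ times three derivatives of $g$. The arithmetic–geometric mean inequality finishes the proof. ∎

### 2.5 Rayleigh–Bénard critical phenomena

Now let $U$ be any solution. From (4) we get $J\ge0$, $\|U\|_2^2\le CJ$ and $a(U)\le2(R-R_c)J$. Put $E=(\varepsilon J)^{1/2}$. Lemma 1 and the normalization of $W\Theta$ give

$$\|V\|_2+\|r\|_2\le CE,\qquad|J-\langle f^2\rangle|\le C\varepsilon^{1/2}J .\tag{11}$$

We also have

$$\|\partial_tf\|_2\le CE.\tag{12}$$

Indeed, the heat equation gives

$$\Big(\int\Theta^2\Big)\partial_tf=\Pi\int\big(\Theta''\theta+\Theta\Delta_\perp\theta+R\Theta w+\Theta'w\theta-\Theta\,\nabla_\perp\!\cdot(u_\perp\theta)\big)\,dz .$$

Evaluated on $U_0$, the linear terms of the integral give $r\int\Theta^2+(R-R_c)f$, and the quadratic terms vanish by parity. The remainder is $O(\|V\|_2)$ in $L^2$, because $\theta$ and $u_0$ are bounded and so $|u\theta-u_0\theta_0|\le C|V|$.

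We shall test (3) with fields $\Phi[\sigma]$ that depend on the solution itself. This amounts to using a non-quadratic auxiliary functional in the sense of [19].

**Lemma 5.** If $\sigma$ is bounded and $\|\partial_t\sigma\|_2<\infty$, then

$$\big|a(U,\Phi[\sigma])+\langle f^2\mathcal G\sigma\rangle\big|\le CE\big(\|\partial_t\sigma\|_2+\varepsilon\|\sigma\|_2+\|f\|_4\|\sigma\|_4\big)+CE^2\|\sigma\|_\infty .$$

*Proof.* The field $\Phi=\Phi[\sigma]$ is smooth in space and bounded with its derivatives. It is therefore an admissible test field, and

$$a_R(U,\Phi)=\langle MU\cdot\partial_t\Phi\rangle+\langle MU\cdot(u\cdot\nabla)\Phi\rangle .$$

Since $U_0$ is even and $\Phi$ is odd, $U$ can be replaced by $V$ in the first term on the right and in $(a-a_R)(U,\Phi)$. These two terms are bounded by $CE(\|\partial_t\sigma\|_2+\varepsilon\|\sigma\|_2)$.

Replacing $U$ by $U_0$ in the last term costs at most

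$$C\|V\|_2\|U_0\|_4\|\nabla\Phi\|_4+C\|V\|_2^2\|\nabla\Phi\|_\infty .$$

Now integrate by parts, using $\nabla\cdot u_0=k^{-2}W'r$ together with (5) and (6). The result is

$$\langle MU_0\cdot(u_0\cdot\nabla)\Phi\rangle=-\langle f^2\mathcal G\sigma\rangle+O\big(\|r\|_2\|f\|_4(\|\Phi\|_4+\|\nabla\Phi\|_4)\big).$$

The lemma follows from (10) and (11). ∎

A first application is with $\sigma=f^2$. By the Cauchy–Schwarz inequality for $a$, we have $|a(U,\Phi[f^2])|\le CE\|f\|_4^2$. Since $f$ is bounded, Lemma 5 and (12) give

$$\langle f^2\mathcal Gf^2\rangle\le C(E\|f\|_4^2+E^2).$$

Lemma 4 gives $|\langle f^2\mathcal Hf^2\rangle|\le C\|r\|_2\|f\|_6^3\le CE\|f\|_4^2$. As $2\psi G-h\ge c$, we conclude that $\|f\|_4^2\le CE$. By (11), $J\le C\|f\|_4^2\le C(\varepsilon J)^{1/2}$. Hence

$$J+E+\|f\|_4^2\le C\varepsilon .\tag{13}$$

These averaged bounds allow $f$ to be of order one on a sparse set. To obtain the sharp constant we cut that set out.

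**Proposition 6.** Let $I=\frac12(f^2+k^{-2}|\nabla_\perp f|^2)$ be the local intensity of the pattern. Every solution satisfies

$$a(U^o)\ge\gamma J^2+c\,\|I-J\|_1^2-C\varepsilon^{11/5}.$$

*Proof.* **The cutoff.** Let $\delta=\varepsilon^{1/5}$ and define

$$K(x)=\pi^{-1}(1+|x|^2)^{-2},\qquad K_\delta(x)=\delta^2K(\delta x),\qquad m=K_\delta*f^2 .$$

Choose smooth functions $\chi_0,\omega_0$ with values in $[0,1]$ such that $\chi_0^4+\omega_0^2=1$, with $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$. Put

$$\chi=\chi_0(m/\delta^4),\qquad\omega=\omega_0(m/\delta^4),\qquad g=\chi f,\qquad\sigma=(1-\omega)f^2 .$$

Both $g$ and $\sigma$ vanish outside the set $\mathcal A=\{m\le2\delta^4\}$.

Since $|\partial^\alpha m|\le C\delta^{|\alpha|}m$, every horizontal derivative of $\chi$ or $\omega$ of positive order is $O(\delta)$. Since $f$ is band limited, $|\partial^\beta f|^2\le CK*f^2\le C\delta^{-2}m$. Thus

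$$|\partial^\beta f|\le C\delta\ \text{ on }\mathcal A,\qquad\|\sigma\|_\infty\le C\delta^2,\qquad\|\sigma\|_4\le C\delta\varepsilon^{1/2},\qquad\|\sigma\|_2\le C\varepsilon .\tag{14}$$

Next we estimate

$$\partial_t\sigma=2(1-\omega)f\,\partial_tf-\delta^{-4}\omega_0'f^2\,\partial_tm .$$

The first term has $L^2$ norm at most $C\delta\varepsilon$. For the second, use $|\partial_tm|^2\le4m\,K_\delta*|\partial_tf|^2$ and (14). Its squared norm is at most

$$C\delta^{-2}\big\langle|\partial_tf|^2\,K_\delta*(f^2\mathbf 1_{\mathcal A})\big\rangle .$$

On any square of side $1/\delta$ that meets $\mathcal A$, the mean of $f^2$ is at most $C\delta^4$. Summing over squares gives $K_\delta*(f^2\mathbf 1_{\mathcal A})\le C\delta^4$. Hence $\|\partial_t\sigma\|_2\le C\delta\varepsilon$.

**The dissipation bound.** We expand $a(U^o+\Phi[\sigma])\ge0$ and apply (10) and Lemma 5. This gives

$$a(U^o)\ge2\langle f^2\mathcal G\sigma\rangle-\langle\sigma\mathcal G\sigma\rangle-C\delta\varepsilon^2=\langle f^2\mathcal Gf^2\rangle-\langle\omega f^2\,\mathcal G(\omega f^2)\rangle-C\delta\varepsilon^2 .$$

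We now use the IMS localization identity [20]. The operator $\mathcal G-\omega\mathcal G\omega-\chi^2\mathcal G\chi^2$ has the convolution kernel of $\mathcal G$ multiplied by

$$\tfrac12\big(\omega(x)-\omega(x')\big)^2+\tfrac12\big(\chi^2(x)-\chi^2(x')\big)^2\le C\delta^2|x-x'|^2 .$$

Its norm on $L^2$ is therefore $O(\delta^2)$. With (13) we obtain

$$a(U^o)\ge\langle g^2\mathcal Gg^2\rangle-C\delta\varepsilon^2.\tag{15}$$

**Removal of the polynomial.** We have

$$(\Delta_\perp+k^2)g=\chi r+2\nabla_\perp\chi\cdot\nabla_\perp f+f\Delta_\perp\chi .$$

By (14), each derivative of $g$ is $O(\delta)$. It is also bounded pointwise by a finite sum of derivatives of $f$. Lemma 4 then gives

$$|\langle g^2\mathcal Hg^2\rangle|\le C\delta\|r\|_2\|f\|_4^2+C\delta\|f\|_4^4\le C\delta\varepsilon^2.\tag{16}$$

Let $I_g=(1+\Delta_\perp/4k^2)g^2$. The symbol of this operator is $(4-s)/4$. Apply Lemma 3 to the Fourier coefficients of $g^2$ at each time. The zero mode has weight $\gamma$, and every other mode has weight at least $c(4-s)^2$. Averaging in time gives

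$$\langle g^2(\mathcal G-\mathcal H)g^2\rangle\ge\gamma\langle g^2\rangle^2+c\,\|I_g-\langle g^2\rangle\|_2^2.\tag{17}$$

**Return to $f$.** On the set $\{m<\delta^4\}$ we have $g=f$, and (5) gives $I_g=I+fr/2k^2$. The complementary set contributes little, because

$$\big\langle|\partial^\beta f|^2\,\mathbf 1_{\{m\ge\delta^4\}}\big\rangle\le\delta^{-4}\big\langle|\partial^\beta f|^2m\big\rangle\le C\delta^{-4}\varepsilon^2=C\delta\varepsilon .$$

Together with (11), this gives $|\langle g^2\rangle-J|+\|I_g-I\|_1\le C\delta\varepsilon$. Combining this with (15), (16) and (17) proves the proposition. ∎

### 2.6 Landau theory of the Rayleigh–Bénard critical phenomena

Let $b=\varepsilon-\varepsilon_\Lambda$ be the distance from the threshold of the cell. With $\gamma$ given by (9), define the Landau polynomial and the critical rate entropy by

$$\Psi(\zeta,b)=-b\,\zeta^2+\tfrac12\gamma\,\zeta^4,\qquad\mathcal S(b)=-\min_\zeta\Psi(\zeta,b)=\frac{b_+^2}{2\gamma}.\tag{18}$$

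The function $\mathcal S$ has the generalized homogeneity $\mathcal S(b)=\lambda^{-1}\mathcal S(\lambda^{1/2}b)$, $\lambda>0$, proposed in [1]. The following theorem identifies its derivative.

**Theorem.** For every $P\in(0,\infty]$ there are $\varepsilon_0,C>0$ such that the following statements hold for $0<\varepsilon\le\varepsilon_0$.

1. *For every lattice $\Lambda$,*
$$\big|N_\Lambda-1-\mathcal S'(\varepsilon-\varepsilon_\Lambda)\big|\le C\varepsilon^{11/10}.$$
*If $\varepsilon>\varepsilon_\Lambda$, the cell contains steady rolls with $Nu-1=\mathcal S'(\varepsilon-\varepsilon_\Lambda)+O(\varepsilon^{3/2})$.*

2. *The maximum over all cells satisfies*
$$\Big|\sup_\Lambda N_\Lambda-1-\frac\varepsilon\gamma\Big|\le C\varepsilon^{6/5}.$$

3. *Consider any sequence of solutions, in arbitrary cells, with $\varepsilon\to0$ and $\gamma(Nu-1)/\varepsilon\to1$. Then $\|U-U_0\|_2/\sqrt J\to0$. Moreover, fix $L,\eta>0$. For a fraction of the points $(x_0,t)$ that tends to one, $f(\cdot,t)/\sqrt J$ is within $\eta$ of some plane wave $\sqrt2\cos(q\cdot x+\phi)$, $|q|=k$, in the $C^1$ norm on the disc of radius $L$ about $x_0$.*

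*Proof.* **Upper bounds.** If $R<R_\Lambda$, then (4) and $a_{R_\Lambda}\ge0$ give $J=0$. Suppose that $R\ge R_\Lambda$.

The odd part of $U$ is the odd part of $V$, so $|\langle w^o\theta^o\rangle|\le C\varepsilon^2$. From $a_{R_\Lambda}(U^e)\ge0$ we get

$$a(U^e)\ge2(R_\Lambda-R_c)J-C\varepsilon^3 .$$

Subtracting this from $a(U)\le2(R-R_c)J$ yields $a(U^o)\le2(R-R_\Lambda)J+C\varepsilon^3$.

Put $n=Nu-1=J/R$ and note that $2(R-R_\Lambda)/R=b+O(\varepsilon^2)$. Proposition 6 now gives

$$\gamma n^2+c\,\|I-J\|_1^2\le b\,n+C\varepsilon^{11/5}.\tag{19}$$

Solving this quadratic inequality gives $n\le b/\gamma+C\varepsilon^{11/10}$. If $n>\varepsilon/\gamma$, we use $b\le\varepsilon$ and divide by $n$, which gives $n\le\varepsilon/\gamma+C\varepsilon^{6/5}$.

**Lower bounds.** If $b\le0$, the conduction state suffices. Otherwise let $\kappa$ be an admitted wavenumber with $R(\kappa)=R_\Lambda$. Then $|\kappa-k|\le C\varepsilon^{1/2}$. Take the $x_1$ axis along the corresponding wave vector.

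In the class of two-dimensional flows with period $2\pi/\kappa$ and $\theta$ even in $x_1$, the eigenvalue $R(\kappa)$ is simple. The standard Lyapunov–Schmidt construction [5, 6] gives steady rolls that depend smoothly on $(A,\kappa)$ near $(0,k)$:

$$U=AZ_\kappa+A^2U_2(\kappa)+O(A^3),\qquad R=R(\kappa)+O(A^2).$$

Here $Z_\kappa$ is the real neutral mode, and $Z_k$ is the field $U_0$ built from $f=\sqrt2\cos kx_1$.

At $\kappa=k$, the equation at order $A^2$ is (8). It gives $U_2=-\Phi[1+\cos2kx_1]$ up to a multiple of $Z_k$. Hence $a(U_2(k))=G(0)+\frac12G(4)=\gamma$.

The energy balance for the rolls reads $a_{R(\kappa)}(U)=2(R-R(\kappa))J$, and $Z_\kappa$ lies in the kernel of $a_{R(\kappa)}$. Therefore

$$J=A^2\big(1+O(|A|+|\kappa-k|)\big),\qquad2\big(R-R(\kappa)\big)=\gamma A^2\big(1+O(|A|+|\kappa-k|)\big).$$

By continuity, the prescribed $R$ is reached with $A=O(\varepsilon^{1/2})$, and then $n=b/\gamma+O(\varepsilon^{3/2})$. This proves statement 1. Choosing a cell with $\varepsilon_\Lambda=0$ completes the proof of statement 2.

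**Local form of the maximizers.** The first claim of statement 3 follows from (11). Put $\tilde f=f/\sqrt J$. By (11) and (19),

$$\|(\Delta_\perp+k^2)\tilde f\|_2\to0,\qquad\big\|\tilde f^2+k^{-2}|\nabla_\perp\tilde f|^2-2\big\|_1\to0,$$

and all derivatives of $\tilde f$ are bounded in $\|\cdot\|_2$.

Apply Chebyshev's inequality. Outside an arbitrarily small fraction of the centres $(x_0,t)$, the $H^3$ norm of $\tilde f$ on the disc is bounded and both defects on the disc tend to zero. The embedding of $H^3$ into $C^1$ is compact. So it suffices to show that every solution of

$$\Delta_\perp\tilde f=-k^2\tilde f,\qquad\tilde f^2+k^{-2}|\nabla_\perp\tilde f|^2=2$$

on a disc is a plane wave.

Such a function is analytic, and $0<|\tilde f|<\sqrt2$ on some smaller disc. Write $\tilde f=\sqrt2\cos\vartheta$ there. The equations become $|\nabla_\perp\vartheta|=k$ and $\Delta_\perp\vartheta=0$. Then $0=\Delta_\perp|\nabla_\perp\vartheta|^2=2|\nabla_\perp^2\vartheta|^2$, so $\vartheta$ is affine. Analytic continuation finishes the proof. ∎

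The rolls in the proof are those of [3], so the coefficient (9) is the one evaluated in (1).

We finally compare the Theorem with the bounds of [8–10]. Those bounds use the kinetic and thermal energy balances and the horizontally averaged heat equation. Take $f=\sqrt2\cos kx_1$, and consider the fields

$$u=\alpha u_0,\qquad\theta=\beta\theta_0-\alpha\beta\,\tau_0(z).$$

They satisfy the averaged heat equation. They satisfy the two balances when $\alpha R_c=\beta R$ and $\beta^2R_c+\alpha^2\beta^2G(0)=\alpha\beta R$. Their flux is then

$$Nu-1=\frac{\varepsilon}{(1+\varepsilon)\,G(0)}.$$

Hence no bound based on these constraints has an initial slope below $1/G(0)$.

By Lemma 2, the true slope $1/\gamma$ is strictly smaller for every $P$, and it is $O(P^2)$ as $P\to0$. The gain is slight at large $P$. At $P=0.025$, a value typical of mercury, (1) shows that it is a factor of about twenty.

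## 3 Concluding remark

The Landau polynomial (18) has been obtained from the Boussinesq equations. Its quartic coefficient comes from extremizing the Rayleighian of the second-order response. With $\zeta^2=Nu-1$, inequality (19) says that every solution in a supercritical cell satisfies $\zeta\,\partial_\zeta\Psi\le C\varepsilon^{11/5}$. Up to this error no flow lies beyond the minimum of $\Psi$, and steady rolls reach that minimum. In particular, the conjecture of [13] that steady flows maximize the heat flux holds to leading order at onset, uniformly in the aspect ratio.

Several questions remain open. We have not shown that rolls are exact maximizers at a fixed $\varepsilon>0$, and we do not claim that the exponents $11/10$ and $6/5$ are optimal. The constants are not claimed to be uniform as $P\to0$. We have also not constructed the more microscopic dynamics envisaged in [1], in which a rate entropy would drive the approach to the Boussinesq vector field. If the critical rate entropy of such a dynamics generates the maximal heat flux, it must agree with (18) at leading order.
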